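\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\D{\mathcal D}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\title{On the invariant state of a random quantum channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the eigenvalue statistics of the invariant state of a Haar random quantum channel in large dimension, for any fixed number $k\ge2$ of Kraus operators. Its law is contiguous to that of a normalized Wishart matrix, and we compute the limiting likelihood ratio. This gives the Marchenko--Pastur law, the sine and Airy processes, and Gaussian fluctuations whose variance is larger than in the Wishart case.
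\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the state to which a typical open quantum system relaxes. Let $N,k\ge2$ and let $V:\C^N\to\C^k\otimes\C^N$ be a Haar distributed isometry with $N\times N$ blocks $K_1,\dots,K_k$. The associated random quantum channel \cite{BCSZ,CN} is
\[
\Phi(X)=\sum_{a=1}^kK_aXK_a^*.
\]
In \cite{NP} Nechita and Pellegrini proved that almost surely $\Phi$ has a unique invariant density matrix $\rho_\Phi$, which attracts every initial state. They called its law the asymptotic induced measure; we denote it by $\mu_N$. This is the case of a pure environment state in \cite{NP}, the only one considered here. The name refers to the induced measures of \cite{ZS}, the laws of Wishart matrices divided by their trace. We will need the induced measure $\nu_N$ with density proportional to $(\det\rho)^{(k-1)N}$.

The eigenvalues under $\nu_N$ are well understood. Much less is known under $\mu_N$, because $\rho_\Phi$ is defined only implicitly. For large fixed $k$, Gonz\'alez-Guill\'en, Junge and Nechita \cite{GJN} proved a spectral gap and a lower bound on the entropy of $\rho_\Phi$. For $k=N^2$, which gives the uniform measure on channels, it was shown in \cite{KNPPZ} that $\rho_\Phi$ is close to $I/N$ in trace norm, and its level density was computed numerically. For fixed $k$, S\'a, Ribeiro, Can and Prosen \cite{SRCP} observed numerically the Marchenko--Pastur law and the level statistics of the unitary class, and they described $\rho_\Phi$ by a Wishart matrix of fixed trace. The model in which a new independent channel is drawn at every step was studied in \cite{MoS,LG}.

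Our aim is to determine the statistics of $\rho_\Phi$ for every $k\ge2$. We prove that $\mu_N$ and $\nu_N$ are mutually contiguous, and we find the limit of $d\mu_N/d\nu_N$. The observations of \cite{SRCP} on the density and on the local statistics follow, together with the Tracy--Widom law at both edges. The Wishart description fails, however, for linear statistics. The variance of the $j$-th Chebyshev mode is multiplied by
\[
\frac{k^{j-1}+1}{k^{j-1}-1},\qquad j\ge2.
\]
We also show that the total variation distance between $\mu_N$ and $\nu_N$ tends to zero as $k\to\infty$, uniformly in $N$.

The proof rests on an independence property of Wishart matrices, of the same kind as the matrix Lukacs property \cite{OR}. It is a quantum counterpart of the stationarity and time reversal properties of Dirichlet Markov chains \cite{ChL,Sab}. It makes an averaging operator associated with $\Phi$ self-adjoint, and a fixed point formula in the style of Atiyah--Bott \cite{AB} and Ruelle \cite{Ru} relates this operator to $\rho_\Phi$. The main estimate bounds its trace norm uniformly in $N$. The determinant which appears in the fixed point formula is approximated by finitely many traces, in the spirit of \cite{Ja,BCG}.

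Section 2 collects the facts on channels, invariants and Wishart matrices that we use. In Section 3 we prove the independence property and the trace formula. The main result and its consequences are in Section 4.

\section{Preliminaries}
In this section we fix notation and recall known results, and we adapt those on Wishart matrices to the measure $\nu_N$. Throughout, $q=1/k$. Limits are taken as $N\to\infty$ with $k$ fixed, unless stated otherwise.

\subsection{Random channels}
Let $\D$ be the set of $N\times N$ density matrices and $\mathcal H_0$ the space of traceless Hermitian matrices. We write $\Phi_0$ for the restriction of $\Phi$ to $\mathcal H_0$, and
\[
\Psi(X)=\sum_aK_a^*XK_a=V^*(I_k\otimes X)V
\]
for the dual map. For unitary $U,U'$ the tuple $(UK_aU')_a$ has the same law as $(K_a)_a$. We refer to this as unitary invariance.

By \cite[Theorem 4.4]{NP} and its proof, almost surely $\Phi_0$ has spectral radius less than one and the $K_a$ have no common nontrivial invariant subspace. The range of $\rho_\Phi$ is invariant under all $K_a$. Hence almost surely $\rho_\Phi$ is positive definite, and
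\[
\Delta=\det(I-\Phi_0)>0.
\]
Put $h_n=\Tr\mathrm{Sym}^n\Phi_0$, $e_n=\Tr\Lambda^n\Phi_0$ and $y_j=\frac1j\Tr\Phi_0^j=\frac1j(\Tr\Phi^j-1)$. Then $h_n$ and $e_n$ are universal polynomials in $y_1,\dots,y_n$, given by
\begin{equation}\label{gen}
\sum_{n\ge0}h_nz^n=\exp\sum_{j\ge1}y_jz^j,\qquad
\sum_{n\ge0}(-1)^ne_nz^n=\exp\Big(-\sum_{j\ge1}y_jz^j\Big).
\end{equation}

\subsection{Invariants of the unitary group}
For $b\ge0$ let $E_b=M_N(\C)^{\otimes b}$. A permutation $\sigma\in S_b$, with $\#\sigma$ cycles, is identified with the element of $E_b$ which permutes the factors of $(\C^N)^{\otimes b}$. For $\gamma\in S_b$ let $\hat\gamma(B)=\gamma B\gamma^{-1}$ and
\[
p_\gamma=\Tr_{E_b}(\hat\gamma\,\Psi^{\otimes b})=\prod_{c\text{ cycle of }\gamma}\Tr\Phi^{|c|}.
\]
Every polynomial in the $y_j$ is a linear combination of the $p_\gamma$, with coefficients independent of $N$.

A map $\omega$ with values in $E_b$ is equivariant if $\omega(UXU^*)=U^{\otimes b}\omega(X)U^{*\otimes b}$ for unitary $U$. By the first fundamental theorem of invariant theory \cite{Pr} and the Cayley--Hamilton theorem, the homogeneous equivariant polynomial maps $\mathcal H_0\to E_b$ of degree $n$ are spanned by those of the form
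\begin{equation}\label{span}
\prod_{j=2}^N(\Tr X^j)^{\alpha_j}\;\sigma\,(X^{i_1}\otimes\dots\otimes X^{i_b}),\qquad \sigma\in S_b,\quad 0\le i_l<N.
\end{equation}
The invariants in $\Lambda\mathcal H_0$ form the cohomology ring of $SU(N)$ \cite{CE}, an exterior algebra with generators of degrees $3,5,\dots,2N-1$. We also recall that $n$ has at most $e^{3\sqrt n}$ partitions.

The next lemma is a standard instance of Weingarten calculus \cite{CS}.
\begin{lemma}\label{wg}
For $N\ge b$ we have $\E\Psi^{\otimes b}(\sigma)=\sum_{\tau\in S_b}c_{\sigma\tau}\tau$, where $c_{\sigma\tau}\to q^{b-\#\sigma}\delta_{\sigma\tau}$.
\end{lemma}
\begin{proof}
Averaging $I\otimes\sigma$ over conjugation by $U^{\otimes b}$, $U\in U(kN)$, projects it orthogonally onto the span of the permutations of $(\C^{kN})^{\otimes b}$. Call the result $\sum c_{\sigma\tau}\tau$. Compression by $V^{\otimes b}$ sends each $\tau$ to the same permutation of $(\C^N)^{\otimes b}$. The coefficients satisfy
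\[
\sum_\tau c_{\sigma\tau}(kN)^{\#(\tau\gamma^{-1})}=k^{\#\gamma}N^{\#(\sigma\gamma^{-1})},\qquad\gamma\in S_b .
\]
Divide by $(kN)^b$ and let $N\to\infty$.
\end{proof}

\subsection{Wishart matrices}
Let $\mathbf G$ be a $kN\times N$ matrix with independent centered complex Gaussian entries of variance $1/(kN)$. Put $W=\mathbf G^*\mathbf G$ and $\kappa=\Tr W/N$. Then $\rho=W/\Tr W$ has law $\nu_N$. The gamma variable $\kappa$ and its inverse tend to $1$ in every $L^p$. The Marchenko--Pastur law is
\[
\pi_q(dx)=\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi qx}\,dx\quad\text{on }[x_-,x_+],\qquad x_\pm=(1\pm\sqrt q)^2 .
\]
Define polynomials $g_j$, $j\ge1$, by $g_j(1+q+2\sqrt q\cos s)=2j^{-1/2}\cos js$. A real function $f$ analytic near $[x_-,x_+]$ has an expansion $f=f_0+\sum_{j\ge1}f_jg_j$ on this interval. Put
\[
S_f(A)=\Tr f(A)-N\int f\,d\pi_q,\qquad \zeta_j=S_{g_j}(W),\qquad \xi_j=S_{g_j}(N\rho).
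\]
The local process of a matrix with eigenvalues $\lambda_i$ at $x_0\in[x_-,x_+]$ is $\sum_i\delta_{s_N(\lambda_i-x_0)}$. In the bulk, $s_N$ is $N$ times the density of $\pi_q$ at $x_0$. At $x_0=x_\pm$ we take $s_N=\pm N^{2/3}q^{-1/2}(1\pm\sqrt q)^{-4/3}$.

Let $Z_1,Z_2,\dots$ be independent standard Gaussian variables. We use three known facts.
\begin{itemize}
\item[(W1)] Normalized traces of words in the $N\times N$ blocks of $\mathbf G$ and their adjoints converge to constants in every $L^p$, $p<\infty$ \cite{MiS}.
\item[(W2)] $(\zeta_j)_{j\ge1}\to(Z_j)_{j\ge1}$ with all joint moments \cite{CD,KMS}. Jointly with this, $S_f(W)\to\sum_{j\ge1}f_jZ_j$ in distribution for analytic $f$ \cite{BS}.
\item[(W3)] The correlation functions of the local process of $W$ converge locally uniformly to those of the sine process in the bulk, and of the Airy process at the edges. At the edges its largest point converges to the GUE Tracy--Widom law \cite{Fo,HHN}.
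\end{itemize}

\begin{lemma}\label{induced}
Under $\nu_N$, $(\xi_j)_{j\ge2}\to(Z_j)_{j\ge2}$ with all joint moments. Jointly with this, $S_f(N\rho)\to\sum_{j\ge2}f_jZ_j$ in distribution, and the local process of $N\rho$ at $x_0$ converges to a sine or Airy process independent of $(Z_j)_{j\ge2}$.
\end{lemma}
\begin{proof}
We have $N\rho=W/\kappa$ and $\kappa=1+\sqrt q\,\zeta_1/N$. Taylor's formula gives
\[
S_f(N\rho)=S_f(W)-\zeta_1\sqrt q\int xf'(x)\,\pi_q(dx)+o(1)
\]
in probability, and in every $L^p$ if $f$ is a polynomial. The $g_j'$ are orthogonal for the semicircle law $x\pi_q(dx)$, and $g_1'=q^{-1/2}$. So the subtracted term is $f_1\zeta_1$, and the first two claims follow from (W2).

Let $\lambda_i$ be the eigenvalues of $W$. For $\phi\in C_c^\infty(\R^r)$ let $F_\phi$ be the sum of $\phi$ over $r$-tuples of distinct points of the local process of $W$. By (W3), $F_\phi$ is bounded in every $L^p$. Give $\zeta_j$ the weight $j$. We prove by induction on $m$ that
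\begin{equation}\label{cov}
\mathrm{Cov}(F_\phi,P(\zeta))\to0
\end{equation}
for every $\phi$ and all polynomials $P$ of weight at most $m$ with bounded coefficients. The case $m=0$ is trivial.

The density of the $\lambda_i$ is proportional to $w=\prod_{i<l}(\lambda_i-\lambda_l)^2\prod_i\lambda_i^{(k-1)N}e^{-kN\lambda_i}$. Consider the symmetric operator
\[
\mathcal LF=-\frac1{kNw}\sum_i\partial_i(\lambda_iw\,\partial_iF).
\]
On symmetric polynomials it is $\sum\lambda_i\partial_i$ plus an operator which lowers the degree. Hence its eigenvalues there are nonnegative integers, and its kernel consists of the constants. So $P-\E P=\mathcal L\tilde P$, where $\tilde P$ has weight at most $m$ and is bounded in $L^2$. By (W2) its coefficients are bounded. Integration by parts gives
\[
\mathrm{Cov}(F_\phi,P)=\sum_j\E\Big[\frac{\partial\tilde P}{\partial\zeta_j}\,\frac1{kN}\sum_i\lambda_ig_j'(\lambda_i)\partial_iF_\phi\Big]
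=\frac{s_N}{kN}\sum_jx_0g_j'(x_0)\,\E\Big[\frac{\partial\tilde P}{\partial\zeta_j}F_{\phi'}\Big]+o(1),
\]
where $\phi'=\sum_l\partial_l\phi$. At the edges $s_N/N\to0$. In the bulk $\E F_{\phi'}\to0$, because the sine process is translation invariant, and the induction hypothesis applies to $\partial\tilde P/\partial\zeta_j$. This proves \eqref{cov}.

Thus weighting the law of $W$ by a nonnegative polynomial in $\zeta$ does not change the limiting correlation functions, which determine the limiting process. Polynomials are dense in Gaussian $L^2$, so in every joint subsequential limit the process is independent of $(Z_j)_{j\ge1}$. Division by $\kappa$ has no effect on the limit at the edges. In the bulk it translates the limit by a multiple of $Z_1$, which preserves its conditional law given $(Z_j)$.
\end{proof}

\section{The independence property and a trace formula}
In this section $N,k\ge2$ are arbitrary. The channel with the Kraus operators $K_a'$ below is the recovery map of Petz \cite{Pe}.

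\begin{theorem}\label{indep}
Let $\rho$ have law $\nu_N$ and be independent of $(K_a)$. Put
\[
\rho'=\Phi(\rho),\qquad K_a'=\rho^{1/2}K_a^*\rho'^{-1/2}.
\]
Then $(\rho,K,\rho',K')$ has the same law as $(\rho',K',\rho,K)$. In particular $\rho'$ and $(K'_a)$ are independent.
\end{theorem}
\begin{proof}
Let $G$ be uniform on the Hilbert--Schmidt unit sphere of $kN\times N$ matrices. By left unitary invariance, the isometry in its polar decomposition is Haar distributed and independent of $G^*G$, which has law $\nu_N$. So we may assume that the blocks of $G$ are $G_a=K_a\rho^{1/2}$. Then
\[
\rho=\sum_aG_a^*G_a,\qquad\rho'=\sum_aG_aG_a^*,\qquad G_a^*=K_a'\rho'^{1/2}.
\]
The map $(G_a)\mapsto(G_a^*)$ preserves the uniform measure and exchanges the two pairs.
\end{proof}

\begin{definition}
A field is a measurable map $\omega:\D\to E_b$. Let $\mathcal F_b$ be the Hilbert space of fields with the inner product
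\[
\langle\omega,\omega'\rangle=\int\langle\omega,\omega'\rangle_\rho\,\nu_N(d\rho),\qquad
\langle\omega,\omega'\rangle_\rho=\Tr\big(\omega(\rho)^*(\rho^{1/2})^{\otimes b}\omega'(\rho)(\rho^{1/2})^{\otimes b}\big).
\]
For a continuous field put
\begin{equation}\label{defT}
(T\omega)(\rho)=\E\,\Psi^{\otimes b}\big(\omega(\Phi(\rho))\big).
\end{equation}
\end{definition}

Polynomial fields are dense in $\mathcal F_b$, and $\hat\gamma$ preserves each $\langle\cdot,\cdot\rangle_\rho$. For $\mathbf a\in\{1,\dots,k\}^b$ write $G_{\mathbf a}=G_{a_1}\otimes\dots\otimes G_{a_b}$. Then
\begin{equation}\label{form}
\langle\omega,T\omega'\rangle=\E\sum_{\mathbf a}\Tr\big(\omega(\rho)^*G_{\mathbf a}^*\,\omega'(\rho')\,G_{\mathbf a}\big),
\end{equation}
so $T$ is symmetric by Theorem \ref{indep}.

The operator $T$ does not raise the degree of a polynomial field. It therefore preserves the orthogonal complement $\mathcal F_{b,n}$ of the fields of degree less than $n$ in those of degree at most $n$. We choose an orthonormal basis $\mathcal B_{b,n}$ of $\mathcal F_{b,n}$ with $T\omega=t_\omega\omega$. Taking the leading term in $X=\rho-I/N$ identifies $\mathcal F_{b,n}$ with the homogeneous polynomial maps $\mathcal H_0\to E_b$ of degree $n$. There $T$ acts by
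\begin{equation}\label{top}
(\bar T\omega)(X)=\E\,\Psi^{\otimes b}\big(\omega(\Phi_0X)\big).
\end{equation}

To bound the $t_\omega$, take independent copies $\Phi_0^{(i)}$ of $\Phi_0$ and put
\[
\theta_n=\limsup_{m\to\infty}\big(\E\|\Phi_0^{(m)}\cdots\Phi_0^{(1)}\|^n\big)^{1/m}.
\]
This does not depend on the norm. Channels contract the trace norm, so $1=\theta_0\ge\theta_1\ge\cdots$. The map $\Psi^{\otimes b}$ contracts the operator norm, so iterating \eqref{top} on an eigenvector gives
\begin{equation}\label{eig}
|t_\omega|\le\theta_n,\qquad\omega\in\mathcal B_{b,n}.
\end{equation}

\begin{lemma}\label{theta}
For every integer $p\ge1$,
\[
\theta_{2p}\le\Big[q\Big(1+\frac pN\Big)\Big(1+\frac{2p}N\Big)\Big]^p
\qquad\text{and}\qquad
\theta_{2p}\le\Big(\frac{4eN}p\Big)^N.
\]
\end{lemma}
\begin{proof}
For Hermitian $X$ and a unit vector $u$ let $v_X(u)=\|Xu\|^2-\langle u,Xu\rangle^2$. Put $A(X)=\E\,v_X(u)^p$, with $u$ uniform on the sphere of $\C^N$. Then $A^{1/(2p)}$ is a norm on Hermitian matrices modulo scalars. On this space $\Psi$ is the transpose of $\Phi_0$. Hence, if $\E A(\Psi X)\le\theta A(X)$ for all $X$, then $\theta_{2p}\le\theta$.

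Fix $u$ and put $w=Vu$, $\tilde X=I_k\otimes X$. The vector $w$ is uniform on the sphere of $\C^{kN}$. Given $w$, $VV^*-ww^*$ is a uniform projection of rank $N-1$ in $w^\perp$. Consequently $v_{\Psi X}(u)$ has the law of $\beta\,v_{\tilde X}(w)$, where $\beta$ is an independent beta variable with parameters $N-1$ and $(k-1)N$. With $(x)_p=x(x+1)\cdots(x+p-1)$ we get
\begin{equation}\label{beta}
\E A(\Psi X)=\frac{(N-1)_p}{(kN-1)_p}\,\E\,v_{\tilde X}(w)^p .
\end{equation}

For the first bound we may assume $\Tr X=0$. The function $h(u)=\langle u,Xu\rangle$ is then a spherical harmonic of degree two on $S^{2N-1}$. Its eigenvalue is $4N$ and $|\nabla h|^2=4v_X$, so
\[
N\,\E h^{2p}=(2p-1)\,\E h^{2p-2}v_X .
\]
H\"older's inequality gives $\|h^2\|_p\le\frac{2p}N\|v_X\|_p$. Therefore $\E\|Xu\|^{2p}\le(1+2p/N)^pA(X)$. Next, $v_{\tilde X}(w)\le\|\tilde Xw\|^2$. Splitting $w$ into its $k$ blocks shows that $\|\tilde Xw\|^2$ is a convex combination of $k$ copies of $\|Xu\|^2$, with weights independent of these copies. By convexity $\E v_{\tilde X}(w)^p\le\E\|Xu\|^{2p}$. The prefactor in \eqref{beta} is at most $q^p(1+p/N)^p$, and the first bound follows.

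For the second bound let $x_i$ be the eigenvalues of $X$. Both $v_X(u)$ and $v_{\tilde X}(w)$ have the form $\sum d_ix_i^2-(\sum d_ix_i)^2$, where $d$ is Dirichlet with parameters $(1,\dots,1)$ and $(k,\dots,k)$ respectively. The density of the second law with respect to the first is
\[
\frac{\Gamma(kN)}{\Gamma(N)\Gamma(k)^N}\prod_id_i^{k-1}
\le\frac{\Gamma(kN)\,N^{-(k-1)N}}{\Gamma(N)\Gamma(k)^N}\le(ek)^N,
\]
where we used $(kN)!\le N^{kN}(k!)^N$. So $\theta_{2p}\le(ek)^N(N-1)_p/(kN-1)_p$. If $p\ge2N$, the logarithmic derivative of this expression in $k\ge2$ is at most $N/k-Np/(kN+p)\le0$. We may then put $k=2$, which gives
\[
\theta_{2p}\le(2e)^N\prod_{i=N-1}^{2N-2}\frac i{i+p}\le\Big(\frac{4eN}p\Big)^N.
\]
For $p<2N$ the bound follows from $\theta_{2p}\le1$.
\end{proof}

\begin{lemma}\label{sum}
There are constants $C_b$, independent of $N$ and $k$, such that for $n\ge1$
\[
\sum_{\omega\in\mathcal B_{b,n}}|t_\omega|\le\frac{C_b}{n^2},\qquad|\E e_n|\le\frac{C_0}{n^2}.
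\]
For $b=0$ both left hand sides are also at most $e^{3\sqrt n}\theta_n$, and both vanish for $n=1$.
\end{lemma}
\begin{proof}
By unitary invariance the range of $\bar T$ consists of equivariant maps. In \eqref{span} the exponent $\alpha_2$ is determined by $n$ and the other data. So the rank of $\bar T$ is at most $b!\min(N,n+1)^b\,r_n$, where $r_n$ is the number of $(\alpha_3,\dots,\alpha_N)$ with $\sum j\alpha_j\le n$. We have
\[
r_n\le e^{3\sqrt n},\qquad r_n\le\frac{2(n+N^2)^{N-2}}{(N-2)!\,N!}.
\]
The first bound follows by completing $\alpha$ to a partition of $n$ with parts equal to one. The second is the volume of $\{x\in\R_+^{N-2}:\sum_{j=3}^Njx_j\le n+N^2\}$, which contains a unit cube for each $\alpha$. We now use \eqref{eig}.

Let $n\le N^{3/2}$ and $p=\lfloor n^{2/3}/10\rfloor$. Then $p\le N/10$ and $2p\le n$, so $\theta_n\le(2/3)^p$ by Lemma \ref{theta}. The sum is at most $b!(n+1)^be^{3\sqrt n}(2/3)^p\le C_b/n^2$.

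Let $n>N^{3/2}$ and $p=\lfloor n/2\rfloor\ge n/3$. Then $\theta_n\le(12eN/n)^N$ and $n+N^2\le2n\sqrt N$. The sum is at most
\[
\frac1{n^2}\cdot\frac{2\,b!\,N^{b+2}(24e)^NN^{3N/2}}{(N!)^2},
\]
and the second factor is bounded in $N$.

The operator $\E\Lambda^n\Phi_0$ has spectral radius at most $\theta_n$, and its range consists of invariants. Thus $|\E e_n|\le e^{3\sqrt n}\theta_n$, which suffices for $n\le N^{3/2}$. For $N^{3/2}<n<N^2$ this is at most $(12e^4/\sqrt N)^N\le C_0N^{-4}\le C_0/n^2$. For $n\ge N^2$ we have $e_n=0$. Finally, $\mathcal H_0$ has no nonzero invariant vector, which gives the claim for $n=1$.
\end{proof}

It follows that $T$ extends to a self-adjoint trace class operator on $\mathcal F_b$. By uniform polynomial approximation the extension is still given by \eqref{defT} on continuous fields. The next theorem connects it with the invariant state.

\begin{theorem}\label{trace}
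We have $\E\Delta^{-1}<\infty$. For $\gamma\in S_b$ and bounded measurable $f$ on $\D$,
\begin{equation}\label{tf}
\E\Big[f(\rho_\Phi)\frac{p_\gamma}\Delta\Big]=\Tr(Tf\hat\gamma)=\int f\ell_\gamma\,d\nu_N,
\qquad
\ell_\gamma(\rho)=\sum_{n\ge0}\sum_{\omega\in\mathcal B_{b,n}}t_\omega\langle\omega,\hat\gamma\omega\rangle_\rho .
\end{equation}
Moreover
\begin{equation}\label{series}
\E\frac{p_\gamma}\Delta=\sum_{n\ge0}\E[h_np_\gamma],\qquad|\E[h_np_\gamma]|\le\frac{C_b}{n^2}\quad(n\ge1).
\end{equation}
\end{theorem}
\begin{proof}
The series for $\ell_\gamma$ converges in $L^1(\nu_N)$ by Lemma \ref{sum}. The second equality in \eqref{tf} is the trace computed in the eigenbasis.

For the first equality, let $f$ be continuous with compact support in the interior of $\D$. Let $\phi_\varepsilon\ge0$ be a smooth, even, compactly supported approximate identity on $\mathcal H_0$, and put $B_\varepsilon\omega=\phi_\varepsilon*(f\hat\gamma\omega)$. On compact subsets of the interior, the norm of $\mathcal F_b$ is equivalent to the Lebesgue $L^2$ norm. So for small $\varepsilon$ the $B_\varepsilon$ are uniformly bounded, and they converge strongly to $f\hat\gamma$. Hence $\Tr(TB_\varepsilon)\to\Tr(Tf\hat\gamma)$.

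With respect to Lebesgue measure, $TB_\varepsilon$ has the continuous kernel
\[
(\rho,\tilde\rho)\mapsto\E\big[\phi_\varepsilon(\Phi(\rho)-\tilde\rho)\,\Psi^{\otimes b}\big]\,\hat\gamma\,f(\tilde\rho).
\]
Pointwise multiplication by the square root of the weight identifies $\mathcal F_b$ with a Lebesgue $L^2$ space. The kernel stays continuous, since the inverse weight is needed only on the support of $f$. The trace of a trace class operator with a continuous kernel is the integral over the diagonal \cite{Br}. Substituting $X=\rho-\Phi(\rho)=(I-\Phi_0)(\rho-\rho_\Phi)$ we obtain
\[
\Tr(TB_\varepsilon)=\E\Big[\frac{p_\gamma}\Delta\int\phi_\varepsilon(X)\,f\big(\rho_\Phi+(I-\Phi_0)^{-1}X\big)\,dX\Big].
\]
The inner integral is bounded by $\|f\|_\infty$ and tends to $f(\rho_\Phi)$. For $b=0$ and $0\le f\le1$, Fatou's lemma gives $\E[f(\rho_\Phi)/\Delta]\le\|T\|_1$. Since $\rho_\Phi$ lies in the interior, $\E\Delta^{-1}<\infty$. As $p_\gamma$ is bounded, dominated convergence now proves \eqref{tf} for our $f$. Both sides are finite measures on the interior of $\D$, so \eqref{tf} holds in general.

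By \eqref{top}, the trace of $T\hat\gamma$ on $\mathcal F_{b,n}$ is $\E[h_np_\gamma]$. Taking $f=1$ and using Lemma \ref{sum} gives \eqref{series}.
\end{proof}

Since $\Delta>0$, the case $b=0$ shows that $\mu_N$ has a density $L_N$ with respect to $\nu_N$. For a real polynomial $R=R(y)$, let $\ell_R$ be the corresponding linear combination of the $\ell_\gamma$. Then \eqref{tf} and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\|L_N-\ell_R\|_{L^1(\nu_N)}\le\E\Big|1-\frac R\Delta\Big|
\le\Big(\E\frac1\Delta\Big)^{1/2}\Big(\E\Delta-2\,\E R+\E\frac{R^2}\Delta\Big)^{1/2}.
\end{equation}

\section{The law of the invariant state}
We now come to the main result, the limit of $L_N$. Let $H_n$ be the Hermite polynomials, orthonormal for the standard Gaussian law. For a finitely supported sequence $\alpha=(\alpha_2,\alpha_3,\dots)$ of nonnegative integers put
\[
|\alpha|=\sum_jj\alpha_j,\qquad t_\alpha=\prod_jq^{(j-1)\alpha_j},\qquad H_\alpha(x)=\prod_jH_{\alpha_j}(x_j).
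\]
Define the polynomials
\[
L^{(m)}=\sum_{|\alpha|\le m}t_\alpha H_\alpha^2\Big/\sum_{|\alpha|\le m}t_\alpha .
\]

\begin{theorem}\label{main}
Let $k\ge2$ be fixed and $L_N=d\mu_N/d\nu_N$. Then
\begin{equation}\label{approx}
\lim_{m\to\infty}\limsup_{N\to\infty}\|L_N-L^{(m)}(\xi)\|_{L^1(\nu_N)}=0 .
\end{equation}
Under $\nu_N$ the variables $L_N$ are uniformly integrable, and $(L_N,\xi_2,\xi_3,\dots)$ converges in distribution to $(L,Z_2,Z_3,\dots)$, where
\[
L=\prod_{j\ge2}\sqrt{\frac{k^{j-1}-1}{k^{j-1}+1}}\;\exp\Big(\frac{Z_j^2}{k^{j-1}+1}\Big).
\]
In particular $(\mu_N)$ and $(\nu_N)$ are mutually contiguous: $\mu_N(A_N)\to0$ if and only if $\nu_N(A_N)\to0$.
\end{theorem}

The proof needs two lemmas. The first replaces $L_N$ by some $\ell_R$. The second shows that in the limit $\ell_R$ depends on $R$ only through a constant factor.

\begin{lemma}\label{det}
For every $\varepsilon>0$ there is a polynomial $R$, independent of $N$, such that $\limsup_N\|L_N-\ell_R\|_{L^1(\nu_N)}\le\varepsilon$.
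\end{lemma}
\begin{proof}
The range of $\E\Psi^{\otimes b}$ lies in the span of $S_b$, on which $\hat\gamma$ acts by conjugation. So Lemma \ref{wg} gives
\[
\E p_\gamma\to q^b\sum_{\sigma\gamma=\gamma\sigma}k^{\#\sigma}.
\]
Let $\gamma$ have $m_j$ cycles of length $j$. Its centralizer has order $\prod j^{m_j}m_j!$. By Burnside's lemma, the sum is this order times the number of orbits of the centralizer on $\{1,\dots,k\}^b$. An orbit is a choice, for each $j$, of a multiset of $m_j$ necklaces of length $j$. The number of such necklaces is $n_j=\frac1j\sum_{i=1}^jk^{\gcd(i,j)}$. Hence the limit equals $\prod_j(jq^j)^{m_j}(n_j)_{m_j}$. This means that the joint moments of $(y_j)$ converge to those of
\[
Y_j=q^j\Gamma_j-1/j,
\]
where the $\Gamma_j$ are independent gamma variables with shape $n_j$ and scale one.

We have $n_j\le k^j$ and $0\le n_j-k^j/j\le k^{j/2}$, so $\|Y_j\|_2\le2q^{j/2}$. For $j\ge2$ we have $3q^j\le3/4$, and $\E e^{3|Y_j|}\le e^3(1-3q^j)^{-n_j}$ is bounded. From $e^x\le1+xe^x$ and the Cauchy--Schwarz inequality we get $\E e^{3|Y_j|/2}=1+O(q^{j/2})$. Also $\E e^{3|Y_1|/2}<\infty$, since $3q/2<1$. Thus
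\[
M=\exp\sum_j|Y_j|\in L^{3/2}.
\]
Put $\Delta_\infty=\exp(-\sum_jY_j)$. By \eqref{gen}, the series $\sum h_n(Y)$ and $\sum(-1)^ne_n(Y)$ converge to $\Delta_\infty^{-1}$ and $\Delta_\infty$, and the sums of their absolute values are at most $M$. Lemma \ref{sum} and \eqref{series} allow us to pass to the limit term by term. For every polynomial $R$ we obtain
\[
\E\Delta\to\E\Delta_\infty,\qquad\E\frac{R(y)}\Delta\to\E\frac{R(Y)}{\Delta_\infty}.
\]
So the right hand side of \eqref{cs} tends to
\[
\big(\E\Delta_\infty^{-1}\big)^{1/2}\,\|\Delta_\infty-R(Y)\|_{L^2(Q)},\qquad dQ=\Delta_\infty^{-1}\,d\mathbb P .
\]
The measure $Q$ is finite, and $\Delta_\infty\in L^2(Q)$ because $\E\Delta_\infty<\infty$. By H\"older's inequality each $Y_j$ has a finite exponential moment under $Q$. Hence polynomials in $Y$ are dense among the $Y$-measurable elements of $L^2(Q)$, and the lemma follows.
\end{proof}

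\begin{lemma}\label{fact}
For $\gamma\in S_b$ and $m\ge1$ there is a constant $c_{\gamma,m}$ such that
\[
\limsup_N\|\ell_\gamma-c_{\gamma,m}L^{(m)}(\xi)\|_{L^1(\nu_N)}\le2C_b/m .
\]
\end{lemma}
\begin{proof}
Write $H_\alpha(\rho)$ for $H_\alpha(\xi(\rho))$. We first show that, for $\rho,\rho'$ as in Theorem \ref{indep},
\begin{equation}\label{herm}
\E\,H_\alpha(\rho)H_\beta(\rho')\to t_\alpha\delta_{\alpha\beta}.
\end{equation}
For $N\ge m$ the $H_\alpha$ with $|\alpha|\le m$ are a basis of the invariant polynomials of degree at most $m$. The leading term of $H_\alpha$ is $c_\alpha N^{|\alpha|}\prod_j(\Tr X^j)^{\alpha_j}$, where $c_\alpha\ne0$ does not depend on $N$. The product equals $\Tr(\sigma X^{\otimes|\alpha|})$ for $\sigma$ of cycle type $\alpha$. Permutations with a fixed point give zero on $\mathcal H_0$.

So, by \eqref{top} and Lemma \ref{wg}, the matrix of $T$ in this basis is block triangular, and its diagonal blocks tend to $\mathrm{diag}(t_\alpha)$. The basis is asymptotically orthonormal by Lemma \ref{induced}, and $T$ is a symmetric contraction. The matrix is therefore asymptotically symmetric, so the remaining blocks tend to zero. This proves \eqref{herm}.

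Now consider the finitely many fields
\[
w_s(\rho)=\sigma\,\big((N\rho)^{i_1}\otimes\dots\otimes(N\rho)^{i_b}\big),\qquad s=(\sigma,i)\in S_b\times\{0,\dots,m\}^b .
\]
Let $\Pi$ be the orthogonal projection onto the span of the $H_\alpha w_s$, $|\alpha|\le m$. By \eqref{span}, this span contains every equivariant field of degree at most $m$. In particular it contains every $\omega\in\mathcal B_{b,n}$ with $n\le m$ and $t_\omega\ne0$. Lemma \ref{sum} gives $\|T-\Pi T\Pi\|_1\le2C_b/m$. Let $\tilde\ell$ be the density of the functional $f\mapsto\Tr(\Pi T\Pi f\hat\gamma)$. Then $\|\ell_\gamma-\tilde\ell\|_{L^1}\le2C_b/m$ by \eqref{tf}, and it remains to find $\tilde\ell$ up to $o(1)$.

Each of the random variables
\[
\langle w_s,w_{s'}\rangle_\rho,\qquad\langle w_s,\hat\gamma w_{s'}\rangle_\rho,\qquad
\sum_{\mathbf a}\Tr\big(w_s(\rho)^*G_{\mathbf a}^*w_{s'}(\rho')G_{\mathbf a}\big)
\]
is $N^{-b}$ times a fixed finite sum of products of at most $b$ traces of words in $\sqrt NG_a$ and $\sqrt NG_a^*$. We may take $\sqrt NG=\mathbf G/\sqrt\kappa$. By (W1) these variables converge in every $L^p$ to constants, which we call $A_{ss'}$, $B_{ss'}$ and $J_{ss'}$. For $s=(\sigma,i)$ and $s'=(\sigma',i')$,
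\[
A_{ss'}=\delta_{\sigma\sigma'}\prod_{l=1}^b\int x^{i_l+i_l'+1}\,\pi_q(dx),
\]
so the matrix $A$ is positive definite.

The $H_\alpha$ are bounded in every $L^p$. Hence the Gram matrix $\mathsf A_N$ of the fields $H_\alpha w_s$ tends to $I\otimes A$. By \eqref{form} and \eqref{herm}, the matrix $\mathsf T_N$ with entries $\langle H_\alpha w_s,T(H_\beta w_{s'})\rangle$ tends to $\mathrm{diag}(t_\alpha)\otimes J$. Therefore, in $L^1(\nu_N)$,
\begin{align*}
\tilde\ell(\rho)&=\sum_{\alpha,s,\beta,s'}\big(\mathsf A_N^{-1}\mathsf T_N\mathsf A_N^{-1}\big)_{(\alpha,s),(\beta,s')}H_\alpha(\rho)H_\beta(\rho)\,\langle w_{s'},\hat\gamma w_s\rangle_\rho\\
&=\Tr(A^{-1}JA^{-1}B)\sum_{|\alpha|\le m}t_\alpha H_\alpha(\rho)^2+o(1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\varepsilon>0$ and take $R$ from Lemma \ref{det}. By Lemma \ref{fact} there are constants $C_R$ and $c_m$ such that
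\[
\limsup_N\|L_N-c_mL^{(m)}(\xi)\|_{L^1(\nu_N)}\le\varepsilon+C_R/m .
\]
We have $\int L_N\,d\nu_N=1$ and $\int L^{(m)}(\xi)\,d\nu_N\to1$. So $|1-c_m|\le\varepsilon+C_R/m$, and \eqref{approx} follows.

For $0\le r<1$ Mehler's formula gives
\[
(1-r)\sum_{n\ge0}r^nH_n(x)^2=\sqrt{\frac{1-r}{1+r}}\,\exp\Big(\frac{rx^2}{1+r}\Big).
\]
We use it with $r=q^{j-1}$. Since $\sum_\alpha t_\alpha=\prod_{j\ge2}(1-q^{j-1})^{-1}<\infty$, monotone convergence gives $L^{(m)}(Z)\to L$ in $L^1$. Thus $\E L=1$, and $L\ge\prod_{j\ge2}(1-q^{j-1})>0$. For fixed $m$, Lemma \ref{induced} shows that $L^{(m)}(\xi)$ is bounded in $L^2$ and converges in distribution jointly with $\xi$. Together with \eqref{approx}, this gives uniform integrability and the joint convergence. Contiguity in one direction follows from uniform integrability, and in the other from $L>0$.
\end{proof}

\begin{corollary}\label{stat}
Let $k\ge2$ be fixed and $N\to\infty$.
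\begin{enumerate}
\item The empirical eigenvalue distribution of $N\rho_\Phi$ converges weakly, in probability, to $\pi_{1/k}$.
\item For $f$ analytic near $[x_-,x_+]$, $S_f(N\rho_\Phi)$ converges in distribution to a centered Gaussian variable with variance
\[
\sum_{j\ge2}\frac{k^{j-1}+1}{k^{j-1}-1}\,f_j^2 .
\]
\item The local process of $N\rho_\Phi$ converges to the sine process at every point of $(x_-,x_+)$, and to the Airy process at $x_\pm$. The rescaled largest and smallest eigenvalues converge to the GUE Tracy--Widom law.
\item For the entropy $S=-\Tr\rho_\Phi\log\rho_\Phi$, the variable $N\big(S-\log N+\frac1{2k}\big)$ converges in distribution to a centered Gaussian variable with variance
\[
\sum_{j\ge2}\frac{k^{j-1}+1}{k^{j-1}-1}\cdot\frac1{jk^j}\Big(\frac1{j-1}-\frac1{k(j+1)}\Big)^2 .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{approx}, the joint limit law under $\mu_N$ of the objects in Lemma \ref{induced} is their limit law under $\nu_N$ weighted by $L$. After this weighting the $Z_j$ are independent centered Gaussian variables with variances $(k^{j-1}+1)/(k^{j-1}-1)$. The limiting local process is independent of $L$, so its law is unchanged. At the edges its largest point remains tight by contiguity. This proves (2) and (3), and (1) follows from (2) for polynomials.

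For (4) take $f(x)=x\log x$, so that $S=\log N-\frac1N\Tr f(N\rho_\Phi)$. For $x=|1+\sqrt q\,e^{is}|^2$ we have $\log x=2\sum_{n\ge1}(-1)^{n-1}q^{n/2}n^{-1}\cos ns$. This gives $\int f\,d\pi_q=q/2$ and $f_j=(-1)^jq^{j/2}j^{-1/2}\big(\frac1{j-1}-\frac q{j+1}\big)$ for $j\ge2$.
\end{proof}

The estimates of Section 3 are uniform in $k$, so they also cover a growing number of Kraus operators.

\begin{theorem}\label{largek}
As $k\to\infty$, $\sup_{N\ge2}\|L_N-1\|_{L^1(\nu_N)}\to0$.
\end{theorem}
\begin{proof}
Lemma \ref{theta} gives $\theta_n\le\theta_2\le3q$ for $n\ge2$. Put
\[
\delta_k=\sum_{n\ge2}\min\big(C_0n^{-2},\,3qe^{3\sqrt n}\big),
\]
which tends to zero by dominated convergence. Take $R=1$. By Lemma \ref{sum} and Theorem \ref{trace}, each of $|\E\Delta-1|$, $|\E\Delta^{-1}-1|$ and $\|\ell_R-1\|_{L^1}$ is at most $\delta_k$. Now \eqref{cs} gives $\|L_N-1\|_{L^1}\le\delta_k+\sqrt{2\delta_k(1+\delta_k)}$.
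\end{proof}

We close by stating what these results mean for two standard models.

\begin{remark}
For a uniformly distributed channel we have $k=N^2$. By Theorem \ref{largek} and the semicircle law for $\sqrt k\,(W-I)$ as $N,k\to\infty$ \cite{BY}, the eigenvalue distribution of $N^2(\rho_\Phi-I/N)$, studied numerically in \cite{KNPPZ}, converges in probability to the standard semicircle law.

For fixed $k$, the eigenvalues of $\rho_\Phi$ are the squared Schmidt coefficients of a half chain in the translation invariant matrix product state with tensor $(K_a)$. Corollary \ref{stat} thus describes its entanglement spectrum at large bond dimension. The variance of the Gaussian limit of the rescaled purity $\Tr\rho_\Phi^2$ is $(k+1)/(k-1)$ times the Wishart value. For a chain of qubits this factor is three.
\end{remark}

\end{document}
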